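\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\CR}{{\rm cr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Edge-disjoint rainbow spanning trees\\ in all properly edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu(G)$ be the maximum number of edge-disjoint rainbow spanning trees in an edge-colored graph $G$. For a vertex partition $P$ and a set $S$ of colors, each such tree has at least $|P|-1-|S|$ crossing edges with colors outside $S$. The best upper bound $\kappa(G)$ on $\nu(G)$ obtained in this way is the rainbow analogue of the bound of Nash-Williams and Tutte. We prove that
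$\nu(G)\ge\kappa(G)-O(n^{3/4}\log n)$
for every properly edge-colored graph $G$ on $n$ vertices. Nothing is assumed about degrees, expansion or the sizes of the color classes. As a corollary, an asymptotic form of the Brualdi--Hollingsworth conjecture holds in all dense host graphs. We also show that two matroids of rank $r$, each a disjoint union of $k$ bases, have $(1-o(1))k$ disjoint common bases when $k\gg(r\log kr)^2$.
\end{abstract}

\section{Introduction}

An edge-colored graph is \textit{rainbow} if no two of its edges share a color, and \textit{properly edge-colored} if no two adjacent edges do. Graphs are simple, multigraphs are loopless, and both have $n\ge2$ vertices. We write $\nu(G)$ for the maximum number of edge-disjoint rainbow spanning trees of an edge-colored multigraph $G$. When all colors are distinct, $\nu(G)$ is given by the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte}.

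The anti-Ramsey problem asks how many colors force $\nu(G)\ge t$. It was solved for complete graphs by Jahanbekam and West \cite{JW} and Lu and Wang \cite{LW}, for all host graphs by Lu, Meier and Wang \cite{LMW}, and for matroids by Lu and Meier \cite{LM}. These results concern the worst coloring with a given number of colors. The tools of \cite{LW,LMW} are partition conditions for trees that share few colors or none. They do not determine $\nu(G)$ for a given coloring in which the trees must reuse colors.

Such colorings have been studied mainly in complete graphs. Brualdi and Hollingsworth \cite{BH} conjectured that, for even $n\ge6$, a complete graph $K_n$ colored by a $1$-factorization decomposes into rainbow spanning trees. Glock, K\"uhn, Montgomery and Osthus \cite{GKMO} proved this for large $n$. For arbitrary proper colorings there is the following result.

\begin{theorem}[Montgomery--Pokrovskiy--Sudakov \cite{MPS}]\label{thm:MPS}
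Every properly edge-colored $K_n$ has $(1-o(1))n/2$ edge-disjoint rainbow spanning trees.
\end{theorem}

Recently Xu \cite{Xu} proved the same bound for all colorings of $K_n$ that use no color more than $n/2$ times, improving a result of Carraher, Hartke and Horn \cite{CHH}. Much less is known for other hosts. Horn and Nelsen \cite{HN} treated graphs with a spectral gap and small color classes, with a bound that loses a factor of $\log n$. No exact formula for all edge-colored graphs can be expected, since deciding whether $\nu(G)\ge2$ is NP-complete \cite{BCK}; see also \cite{HKK}.

In this paper we give an approximate min-max formula that holds for every host graph and every proper coloring. Given a partition $P$ of $V(G)$ and a set $S$ of colors, let $\CR(P,S)$ be the set of edges that join different parts of $P$ and have colors outside $S$. Put $d(P,S)=|P|-1-|S|$. A rainbow spanning tree has at least $d(P,S)$ edges in $\CR(P,S)$. Hence $\nu(G)$ is at most
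\[
\kappa(G):=\min_{P,S\colon d(P,S)\ge1}\frac{|\CR(P,S)|}{d(P,S)}.
\]
Equality can fail even after rounding down: the properly $3$-edge-colored $K_4$ has $\kappa=2$ and $\nu=1$. Our main result bounds the gap.

\begin{theorem}\label{thm:main}
Every properly edge-colored graph $G$ on $n$ vertices satisfies
\[
\kappa(G)-O(n^{3/4}\log n)\le\nu(G)\le\kappa(G).
\]
\end{theorem}

The next corollary extends Theorem \ref{thm:MPS} to all host graphs, with a polynomial error term.

\begin{corollary}\label{cor:BH}
Let $G$ be a properly edge-colored graph on $n$ vertices that has $k$ edge-disjoint spanning trees and uses no color more than $k$ times. Then $G$ has $k-O(n^{3/4}\log n)$ edge-disjoint rainbow spanning trees.
\end{corollary}

We prove a more general statement. Call an edge-colored multigraph \textit{$\mu$-bounded} if no two vertices are joined by more than $\mu$ edges and no vertex is incident with more than $\mu$ edges of one color. Here $\mu$ is a positive integer.

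\begin{theorem}\label{thm:mu}
There is an absolute constant $C$ such that every $\mu$-bounded edge-colored multigraph $G$ on $n$ vertices satisfies
\[
\nu(G)\ge\kappa(G)-C\,\kappa(G)^{1/4}\sqrt{\mu n}\,\log(\mu n).
\]
\end{theorem}

Rainbow spanning trees are the common bases of two matroids. For general pairs of matroids, packing common bases is hard \cite{BS}. There are approximate results for packing common spanning sets \cite{AB,BCCLR}, for covering by common independent sets \cite{AB,AMPSZ}, and for the special case of Rota's basis conjecture \cite{MS}. Our method gives the following bound for common bases themselves.

\begin{theorem}\label{thm:matroid}
Let $M_1$ and $M_2$ be matroids of rank $r\ge1$ on a set that can be partitioned into $k$ bases of $M_1$, and also into $k$ bases of $M_2$. Then they have $k-O\big(k^{3/4}\sqrt{r\log(kr+1)}\big)$ disjoint common bases.
\end{theorem}

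We remove trees one at a time, choosing each inside a fresh random sample of the remaining edges. Combining matroid intersection with random samples and a small family of test sets is close to the approach of Xu \cite{Xu} for complete graphs. In an arbitrary host, the main difficulty is that very many pairs $(P,S)$ can be nearly tight, and that membership in $\CR(P,S)$ depends on three things: both ends of an edge and its color. We bound $|\CR(P,S)|$ from below by three counts, each depending on only two of these. We then show that every pair $(P,S)$ is close to a member of a small family, and control the difference by matrix martingales. The small family is built by the exhaustive sampling method of Arora, Karger and Karpinski \cite{AKK}. Its use for random subgraphs follows the cut counting arguments of Karger \cite{Karger}.

Section \ref{sec:tools} sets up the removal process for two arbitrary matroids. Theorem \ref{thm:mu} is proved in Section \ref{sec:proof}, and the remaining results are derived in Section \ref{sec:derivation}.

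\section{Notation and tools}\label{sec:tools}

Logarithms are natural, $x^+=\max\{x,0\}$, and $z(F)=\sum_{e\in F}z(e)$. For a matrix, $\|\cdot\|$ is the operator norm.

Let $M_1,M_2$ be matroids of rank $r\ge1$ on $E$, with rank functions $r_1,r_2$. A \textit{cut} is a pair $(A,d)$ with
\[
A=E\setminus(L_1\cup L_2),\qquad d=r-r_1(L_1)-r_2(L_2)\ge1,
\]
where $L_i$ is a flat of $M_i$. Every common base has at least $d$ elements in $A$. For $E'\subseteq E$, let $\kappa(E')$ be the minimum of $|A\cap E'|/d$ over all cuts, and let $\nu(E')$ be the maximum number of disjoint common bases in $E'$. Taking flats of rank zero shows that $\kappa(E')\le|E'|/r$. We call $E'$ a \textit{$k$-union} if it can be partitioned into $k$ bases of $M_1$ and also into $k$ bases of $M_2$. A $k$-union has $\kappa=k$.

The following is a standard consequence of Edmonds' theorems on polymatroid intersection, the matroid intersection polytope and matroid partition; see \cite{Edmonds} and \cite[Chapters 41, 42, 46]{Schrijver}.

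\begin{theorem}[Edmonds]\label{thm:edmonds}
Let $E'\subseteq E$ with $\kappa(E')>0$.
\begin{enumerate}
\item[(a)] There is a random common base $T\subseteq E'$ with $\Pr(e\in T)\le1/\kappa(E')$ for every $e$.
\item[(b)] If $k\le\kappa(E')$ is a positive integer, then $E'$ contains a $k$-union.
\end{enumerate}
\end{theorem}

Thus $\kappa(E')$ is the value of the fractional packing problem in $E'$. In particular, it does not change when the matroids are restricted to a $k$-union containing $E'$.

For an edge-colored multigraph $G$ with $\kappa(G)>0$, let $M_1$ be the graphic matroid, and let $M_2$ be the partition matroid of the colors truncated to rank $n-1$. Each cut has the form $(\CR(P,S),d(P,S))$. Conversely, for nonnegative $z$ and $\theta$, the inequalities $z(A)\ge\theta d$ for all cuts imply $z(\CR(P,S))\ge\theta\, d(P,S)$ for all $P,S$. So the two definitions of $\kappa$ agree, and for graphs we use the word cut for any pair $(P,S)$ with $d(P,S)\ge1$. A $k$-union is then an edge-disjoint union of $k$ spanning trees, and it uses no color more than $k$ times.

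We need three concentration inequalities. If $X$ is a sum of independent indicator variables and $0<\eps<1$, then \cite[Theorems 4.4, 4.5]{MU}
\begin{equation}\label{eq:chernoff}
\Pr(X\le(1-\eps)\EE X)\le e^{-\eps^2\EE X/2},\qquad \Pr(X\ge x)\le2^{-x}\quad\text{for }x\ge6\EE X.
\end{equation}
If $X_1,\dots,X_t$ are real martingale differences with $|X_j|\le L$, and their conditional variances sum to at most $V$, then by Freedman's inequality \cite{Freedman},
\begin{equation}\label{eq:freedman}
\Pr\Big(\Big|\sum_jX_j\Big|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2V+2Lx/3}\Big).
\end{equation}
If $X_1,\dots,X_t$ are $d_1\times d_2$ matrix martingale differences with $\|X_j\|\le L$, then by the matrix Azuma inequality \cite[Theorem 7.1]{Tropp}, applied to the self-adjoint dilations,
\begin{equation}\label{eq:azuma}
\Pr\Big(\Big\|\sum_jX_j\Big\|\ge x\Big)\le(d_1+d_2)\exp\Big(-\frac{x^2}{8tL^2}\Big).
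\end{equation}

We now describe one round of the removal process. Let $E$ be a $k$-union. Fix $h\ge\max\{3,\log k\}$ and a family $\cT$ of at most $e^h$ subsets of $E$, called \textit{tests}. Put
\begin{equation}\label{eq:param}
b=\sqrt k,\qquad\gamma=8\sqrt{h/b},\qquad\eps=10^4\gamma,\qquad t=\lfloor k/4\rfloor,
\end{equation}
and assume that $\eps\le1/100$. Then $b\ge h$, $\eps k\ge2$, $\eps^2b\ge32h$ and $e^{-3h}\le\eps/6$. We also assume the following sampling condition, which will be checked in each application.
\begin{quote}
(S) Let $E'\subseteq E$ be a $k'$-union with $k/2\le k'\le k$, and let $R$ contain each element of $E'$ independently with probability $1/b$. Then $\kappa(R)\ge(1-\eps)k'/b$ with probability at least $1-\eps/2$.
\end{quote}
Write $u(F)=1+|F|/k$. A set is \textit{thin} if it has at most $6b\,u(F)$ elements in each test $F$.

\begin{lemma}\label{lem:thin}
If $E'\subseteq E$ and $k'=\lfloor\kappa(E')\rfloor\ge k/2$, then there is a random thin common base $T\subseteq E'$ with $\Pr(e\in T)\le(1-\eps)^{-2}/k'$ for every $e$.
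\end{lemma}

\begin{proof}
Take a $k'$-union inside $E'$ and sample $R$ from it as in (S). For each test $F$ we have $\EE|R\cap F|\le|F|/b\le b\,u(F)$. By \eqref{eq:chernoff}, $R$ fails to be thin with probability at most $e^h2^{-6b}\le\eps/2$. So with probability at least $1-\eps$, the set $R$ is thin and $\kappa(R)\ge(1-\eps)k'/b$. Condition on this event, and choose $T\subseteq R$ by Theorem \ref{thm:edmonds}(a). Then
\[
\Pr(e\in T)\le\frac{1/b}{1-\eps}\cdot\frac{b}{(1-\eps)k'}.\qedhere
\]
\end{proof}

Call a nonnegative vector $y$ \textit{feasible} if $y(A)\ge(1-\eps)kd$ for every cut $(A,d)$. For $0\le j\le t$ put $k_j=(1-5\eps)k-j$, so that $k_j\ge0.7k$ and $k_0/k_j\le2$. We construct disjoint common bases $T_1,T_2,\dots$ and vectors $y_0,y_1,\dots$, starting from $y_0=\one$. Until the process stops, $y_j$ is supported on $E_j=E\setminus(T_1\cup\dots\cup T_j)$ and $0\le y_j\le k_0/k_j$.

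If $y_j$ is not feasible, we stop and put $y_{j+1}=\dots=y_t=y_j$. If it is feasible, then
\begin{equation}\label{eq:residual}
\kappa(E_j)\ge(1-\eps)k\cdot\frac{k_j}{k_0}\ge(1+4\eps)k_j.
\end{equation}
Hence $\lfloor\kappa(E_j)\rfloor\ge(1+3\eps)k_j\ge(1-\eps)^{-2}k_j$. For $j<t$, Lemma \ref{lem:thin} gives a random thin common base $T_{j+1}\subseteq E_j$ whose marginals, conditional on the past, satisfy $p_j(e)\le1/k_j$. Define
\[
w_j(e)=\frac{y_j(e)}{1-p_j(e)},\qquad y_{j+1}(e)=w_j(e)\big(1-\one_{T_{j+1}}(e)\big).
\]
Then $0\le w_j\le k_0/k_{j+1}\le2$, so $y_{j+1}$ has the required properties. Moreover,
\begin{equation}\label{eq:increment}
y_{j+1}(e)-y_j(e)=w_j(e)\big(p_j(e)-\one_{T_{j+1}}(e)\big),
\end{equation}
and therefore $(y_j)$ is a martingale. Put $\Delta=y_t-\one$.

\begin{lemma}\label{lem:process}
The process has the following properties.
\begin{enumerate}
\item[(a)] If $y_t$ is feasible, then $T_1,\dots,T_t$ are defined and $\kappa(E_t)\ge k-t-5\eps k$.
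\item[(b)] With probability at least $9/10$, every test $F$ satisfies $|\Delta(F)|\le\gamma(k+|F|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y_t$ is feasible, the process never stopped, and (a) follows from \eqref{eq:residual}.

For (b), fix $F$ and write $u=u(F)$. By \eqref{eq:increment}, a nontrivial increment of $y_j(F)$ equals $\EE X-X$, where $X=w_j(T_{j+1}\cap F)$ and expectations are conditional on the past. Thinness gives $0\le X\le12bu$, and $\EE X\le2|F|/k_j\le3u$. So each increment has absolute value at most $12bu$, and the conditional variances sum to at most $36bu^2t\le9bku^2$. Note that $\gamma^2k=64hb$. By \eqref{eq:freedman},
\[
\Pr\big(|\Delta(F)|\ge\gamma ku\big)\le2\exp\Big(-\frac{\gamma^2k}{26b}\Big)\le2e^{-2h}.
\]
The union bound over $\cT$ gives a failure probability of at most $2e^{-h}<1/10$.
\end{proof}

The last lemma of this section repeats the rounds.

\begin{lemma}\label{lem:iterate}
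Let $K\ge1$ and $\alpha\in\{1/4,3/4\}$. Suppose that every $k$-union in a set $E^*$ with $Kk^\alpha\le k/100$ contains $\lfloor k/4\rfloor$ disjoint common bases whose deletion leaves a set with $\kappa\ge k-\lfloor k/4\rfloor-5Kk^\alpha$. Then $\nu(E^*)\ge\kappa(E^*)-121K\kappa(E^*)^\alpha$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that every $k$-union in $E^*$ has $\nu\ge k-120Kk^\alpha$. This is trivial if $Kk^\alpha>k/100$. Otherwise $k\ge100$. Delete $t=\lfloor k/4\rfloor$ bases as in the hypothesis. By Theorem \ref{thm:edmonds}(b), what remains contains a $k'$-union with $k-t-6Kk^\alpha\le k'\le k-t\le0.8k$. By induction,
\[
\nu\ge t+k'-120K(0.8k)^\alpha\ge k-(6+120\cdot0.8^{1/4})Kk^\alpha\ge k-120Kk^\alpha.
\]
If $\kappa(E^*)\ge1$, apply this with $k=\lfloor\kappa(E^*)\rfloor$. If $\kappa(E^*)<1$, the conclusion is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:mu}}\label{sec:proof}

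Throughout this section, $H$ is a $\mu$-bounded $k$-union on $n$ vertices. Put
\[
N=\mu n,\qquad\lambda=\log N,\qquad D=N/k,\qquad Q=\lfloor8D\rfloor.
\]
Since $k(n-1)\le\mu\binom n2$, we have $D\ge2$. Fix a root $\rho$, split $H$ into $k$ spanning trees, and orient each tree away from $\rho$. Every vertex other than $\rho$ is then the head of exactly $k$ edges, and $\rho$ is the head of none. Let $E(U)$ denote the set of edges inside a vertex set $U$.

A nonempty vertex set is \textit{large} if it has more than $k/(8\mu)$ vertices, and \textit{small} otherwise. A color is \textit{heavy} if it is used more than $k/8$ times, and \textit{light} otherwise. A partition has at most $Q$ large parts, and there are at most $8n$ heavy colors. Every small set $U$ satisfies
\begin{equation}\label{eq:small}
|E(U)|\le\mu\binom{|U|}2\le\frac k{16}(|U|-1).
\end{equation}
A cut $(P,S)$ is \textit{reduced} if all small parts of $P$ are single vertices and all colors in $S$ are heavy.

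\begin{lemma}\label{lem:reduce}
Let $z\ge0$ be a weight function on the edges, and let $\theta>0$. Suppose that $z(E(U))\le\theta(|U|-1)$ for every small $U$, and that every light color has weight at most $\theta$. If $z(\CR(P,S))\ge\theta\, d(P,S)$ holds for all reduced cuts, then it holds for all cuts.
\end{lemma}

\begin{proof}
Splitting a small part into single vertices, or deleting a light color from $S$, does not decrease $d(P,S)$ and does not increase $z(\CR(P,S))-\theta\, d(P,S)$. These operations turn any cut into a reduced one.
\end{proof}

We call the vertices and the heavy colors \textit{positions}; there are at most $9n$ of them. A \textit{labeling} $f$ gives each vertex a label in $\{0,1,\dots,Q\}$ and each heavy color a label in $\{0,1\}$. Let $S_f$ be the set of heavy colors with label $1$. We define three sets of edges. An edge of color $c$, with tail $u$ and head $v$, belongs to
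\begin{align*}
F_1(f)&\quad\text{if }f(v)=0\text{ and }c\notin S_f,\\
F_2(f)&\quad\text{if }f(v)\ne0\text{ and }c\in S_f,\\
F_3(f)&\quad\text{if }f(v)\ne0\text{ and }f(u)\ne f(v).
\end{align*}
Put $\beta(f)=|F_1(f)|+|F_2(f)|+|F_3(f)|$.

For each reduced cut $(P,S)$ we fix one labeling $f$ as follows. Number the large parts $1,2,\dots$ and label their vertices by these numbers. Give all other vertices the label $0$, and let $S_f=S$. This labeling determines the cut.

\begin{lemma}\label{lem:three}
Let $(P,S)$ be a reduced cut with labeling $f$. Write $A=\CR(P,S)$, $d=d(P,S)$, $F_\ell=F_\ell(f)$ and $\Phi=|F_1|+(|F_3|-|F_2|)^+$. Then every $z\ge0$ satisfies
\begin{equation}\label{eq:three}
z(A)\ge z(F_1)+\big(z(F_3)-z(F_2)\big)^+.
\end{equation}
Moreover, $kd\le\Phi\le|A|$ and $\beta(f)\le3\Phi+16kD$.
\end{lemma}

\begin{proof}
The sets $F_1$ and $F_3\setminus F_2$ are disjoint subsets of $A$. This gives \eqref{eq:three}, and hence $\Phi\le|A|$.

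Among the parts not containing $\rho$, let $s_0$ be the number of small parts and $s_1$ the number of large parts. Then $d=s_0+s_1-|S|$. The difference $|F_1|-|F_2|$ is the number of edges whose head has label $0$, minus the number of edges with colors in $S$. Therefore
\[
|F_1|-|F_2|\ge k(s_0-|S|)=k(d-s_1).
\]
Each of the $k$ oriented trees enters each of the $s_1$ large parts, so $|F_3|\ge ks_1$. Adding the two inequalities gives $\Phi\ge kd$. Since $s_1\le8D$, the first one also gives $|F_2|\le|F_1|+8kD$. Thus $\beta(f)\le\Phi+2|F_2|\le3\Phi+16kD$.
\end{proof}

The next lemma provides the small family. For a set $X$ of positions, let $o_f(X)$ be the number of edges whose tail is in $X$ and whose head has a nonzero label in $f$.

\begin{lemma}\label{lem:net}
There is a family $\cB$ of $\exp(O(D\lambda^2))$ labelings with the following properties.
\begin{enumerate}
\item[(a)] For every labeling $f$ there is $g\in\cB$ such that the set $X$ of positions where $f$ and $g$ differ satisfies $k|X|+o_f(X)\le48\beta(f)$.
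\item[(b)] Every labeling $f$ with $\beta(f)\le32kD$ belongs to $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $f$. For a heavy color $c$, a vertex $v$ and $1\le i\le Q$, consider the following counts:
\begin{itemize}
\item $a(c)$, the number of edges of color $c$ whose head has label $0$;
\item $a(v)$, the number of edges entering $v$ with colors in $S_f$;
\item $m_i(v)$, the number of edges entering $v$ whose tail has label $i$;
\item $o_i(v)$, the number of edges leaving $v$ whose head has label $i$.
\end{itemize}
There are at most $25N^2$ counts. Since $H$ is $\mu$-bounded, each count $m$ is a sum over positions $x$ of terms $m_x\in[0,\mu]$, where $m_x$ is determined by $x$ and $f(x)$.

Let $Z$ contain each position independently with probability $\pi=\min\{1,10^5\lambda\mu/k\}$, and put $\tilde m=\pi^{-1}\sum_{x\in Z}m_x$. If $\pi=1$, then $\tilde m=m$. Otherwise \eqref{eq:freedman} shows that
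\begin{equation}\label{eq:estimate}
|\tilde m-m|\le(k+m)/64
\end{equation}
fails with probability at most $2\exp(-\pi k/(10^4\mu))=2N^{-10}$. We have $50N^{-8}<1/2$ and $\EE|Z|=O(D\lambda)$. By Markov's inequality, there is a set $Z$ of size $O(D\lambda)$ for which \eqref{eq:estimate} holds for all counts. The counts $a(c),a(v),m_i(v)$ are at most $k$, so their errors are at most $k/32$.

Define a labeling $g$ by the following rules, breaking ties by the least index. Put $g(\rho)=f(\rho)$. For a heavy color $c$ used $|c|$ times, put $g(c)=1$ if and only if $\tilde a(c)>|c|/2$. For a vertex $v\ne\rho$:
\begin{enumerate}
\item[(i)] if $\tilde o_i(v)\ge k$ for some $i$, let $g(v)$ be an index maximizing $\tilde o_i(v)$;
\item[(ii)] otherwise, put $g(v)=0$ if $\tilde a(v)>k/2$, and else let $g(v)$ be an index maximizing $\tilde m_i(v)$.
\end{enumerate}
The labeling $g$ depends only on $Z$, the restriction $f|_Z$ and $f(\rho)$. Hence, as $f$ varies, the labelings $g$ form a family $\cB_0$ of size $\exp(O(D\lambda^2))$. We now bound the set $X$ on which $f$ and $g$ differ.

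Suppose that fewer than $|c|/4$ edges of a heavy color $c$ lie in $F_1(f)\cup F_2(f)$. Then $a(c)>3|c|/4$ if $f(c)=1$, and $a(c)<|c|/4$ if $f(c)=0$. As $k/32<|c|/4$, we get $g(c)=f(c)$. So each color in $X$ has more than $k/32$ edges in $F_1(f)\cup F_2(f)$, and the colors contribute at most $32\beta(f)$ to $k|X|$.

For a vertex $v\in X$, let $\beta^-(v)$ be the number of edges entering $v$ that lie in $F_1(f)\cup F_2(f)\cup F_3(f)$. Let $\beta^+(v)$ be the number of edges leaving $v$ that lie in $F_3(f)$. Put $o=o_{f(v)}(v)$ if $f(v)\ne0$, and $o=0$ otherwise. Then $o_f(\{v\})=o+\beta^+(v)$. There are two cases.

\begin{description}
\item[Case 1:] $j=g(v)$ was chosen by rule (i). Since $\tilde o_j(v)\ge k$ is the largest estimate, \eqref{eq:estimate} gives $o_j(v)\ge\frac{63}{65}\tilde o_j(v)$ and $o\le\frac{65}{63}\tilde o_j(v)$. Hence $k+o\le3o_j(v)$. As $j\ne f(v)$, we have $o_j(v)\le\beta^+(v)$. Thus $k+o_f(\{v\})\le4\beta^+(v)$.

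\item[Case 2:] $g(v)$ was chosen by rule (ii). Then $o\le2k$ by \eqref{eq:estimate}. Suppose that $\beta^-(v)<k/4$. If $f(v)=0$, then $a(v)>3k/4$. If $f(v)=i\ne0$, then $a(v)<k/4$, $m_i(v)>3k/4$, and $m_j(v)<k/4$ for $j\ne i$. In both situations rule (ii) gives $g(v)=f(v)$, a contradiction. So $\beta^-(v)\ge k/4$, and $k+o_f(\{v\})\le12\beta^-(v)+\beta^+(v)$.
\end{description}

Each of $\sum_v\beta^-(v)$ and $\sum_v\beta^+(v)$ is at most $\beta(f)$. So the vertices contribute at most $16\beta(f)$, and $\cB_0$ satisfies (a).

Finally, let $\cB$ consist of all labelings that differ from a member of $\cB_0$ in at most $1536D$ positions. There are $N^{O(1)}$ ways to change one position, so $|\cB|=\exp(O(D\lambda^2))$. Property (b) follows from (a) for $\cB_0$.
\end{proof}

\begin{lemma}\label{lem:sample}
There is an absolute constant $C_0$ such that the following holds. Let $0<\eps\le1/100$ and $0<q\le1$, and suppose that $x:=\eps^2qk\ge C_0D\lambda^2$. If $R$ contains each edge of $H$ independently with probability $q$, then $\kappa(R)\ge(1-\eps)qk$ with probability at least $1-3e^{-x/4}$.
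\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:reduce} with $z=\one_R$ and $\theta=(1-\eps)qk$. By \eqref{eq:chernoff} and \eqref{eq:small}, a small set $U$ with $|U|\ge2$ violates its hypothesis with probability at most $2^{-3qk(|U|-1)/4}\le e^{-x(|U|-1)}$. A light color does so with probability at most $e^{-x}$. For large $C_0$, these probabilities sum to at most $(2n^2+kn)e^{-x}\le e^{-x/4}$.

For an integer $j\ge1$, consider the reduced cuts whose edge set $A$ satisfies $jk\le|A|<(j+1)k$. Every reduced cut belongs to one such class, because $|A|\ge kd$. By Lemma \ref{lem:three}, their labelings have $\beta=O(jkD)$. By Lemma \ref{lem:net}(a), each differs from a member of $\cB$ in $O(jD)$ positions. So the class has at most $\exp(O(jD\lambda^2))\le e^{jx/4}$ members. For each of them, \eqref{eq:chernoff} shows that
\[
|A\cap R|\ge(1-\eps)q|A|\ge\theta d
\]
fails with probability at most $e^{-jx/2}$. Summing over $j$ gives at most $2e^{-x/4}$.
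\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
We may assume that $\kappa(G)>0$. Let $C_1\ge C_0$ be a sufficiently large absolute constant, and put $K=8\cdot10^4\sqrt{C_1N}\,\lambda$. We verify the hypothesis of Lemma \ref{lem:iterate} for $E^*=E(G)$ and $\alpha=1/4$; this proves the theorem.

Let $H\subseteq G$ be a $k$-union with $Kk^{1/4}\le k/100$. Put $h=C_1D\lambda^2$, and define $b,\gamma,\eps,t$ by \eqref{eq:param}. Then $\eps k=Kk^{1/4}$, so $\eps\le1/100$. Let $\cT$ consist of the following edge sets:
\begin{itemize}
\item the set of edges incident with $v$, for each vertex $v$;
\item $\CR(P,S)$, for each reduced cut whose labeling lies in $\cB$;
\item $F_\ell(g)$, for $g\in\cB$ and $1\le\ell\le3$;
\item $F_\ell(g')\setminus F_\ell(g)$ and $F_\ell(g)\setminus F_\ell(g')$, for $g\in\cB$, $1\le\ell\le3$, and each labeling $g'$ that differs from $g$ in one position.
\end{itemize}
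For large $C_1$ we have $|\cT|\le e^h$ and $h\ge\max\{3,\log k\}$.

Condition (S) follows by applying Lemma \ref{lem:sample} to the $k'$-union in question, with $q=1/b$. Indeed, its parameter $N/k'$ is at most $2D$, while $x=\eps^2k'/b\ge16h$ and $3e^{-4h}\le\eps/2$. So we may run the process of Section \ref{sec:tools}. By Lemma \ref{lem:process}(a), it suffices to show that $y_t$ is feasible with positive probability.

Define two matrices from $\Delta=y_t-\one$. The entry $\Gamma_{uv}$ is the sum of $\Delta(e)$ over the edges with tail $u$ and head $v$. For a heavy color $c$, the entry $\Gamma'_{cv}$ is the sum of $\Delta(e)$ over the edges with color $c$ and head $v$.

\begin{claim}\label{cl:matrix}
With probability at least $4/5$, both $\|\Gamma\|\le\gamma k$ and $\|\Gamma'\|\le\gamma k$.
\end{claim}

\begin{proof}
Every vertex has degree at most $kD$ in $H$. Hence a thin tree $T$ has maximum degree at most $6b(1+D)\le9bD$.

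Form the two matrices from the vector equal to $w_j$ on $T$ and zero elsewhere. The first is nonnegative and entrywise at most twice the adjacency matrix of $T$. Rooting $T$ writes this adjacency matrix as $B+B^{\mathsf T}$, where $B$ is a $0$--$1$ matrix with at most one nonzero entry in each row and at most $9bD$ in each column. Thus $\|B\|\le3\sqrt{bD}$, and the first matrix has norm at most $12\sqrt{bD}$. Since $T$ is rainbow, the second matrix has at most one nonzero entry in each row. It has at most $9bD$ in each column, all of size at most $2$, so its norm is at most $6\sqrt{bD}$.

By \eqref{eq:increment}, each of $\Gamma,\Gamma'$ is therefore a sum of $t$ martingale differences of norm at most $24\sqrt{bD}$. By \eqref{eq:azuma}, its norm exceeds $\gamma k$ with probability at most
\[
9n\exp\Big(-\frac{\gamma^2k^2}{1152\,kbD}\Big)=9n\exp\Big(-\frac h{18D}\Big)=9n\exp\Big(-\frac{C_1\lambda^2}{18}\Big)\le\frac1{10}.\qedhere
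\]
\end{proof}

Fix an outcome in which the conclusions of Claim \ref{cl:matrix} and Lemma \ref{lem:process}(b) both hold.

\begin{claim}\label{cl:all}
If $f$ is a labeling with $\beta(f)\ge k$, then $|\Delta(F_\ell(f))|\le338\gamma\beta(f)$ for $1\le\ell\le3$.
\end{claim}

\begin{proof}
Take $g$ and $X$ from Lemma \ref{lem:net}(a). Put $s=|X|$ and $W=ks+o_f(X)\le48\beta(f)$. For $x\in X$, let $g_x$ be obtained from $g$ by changing the label of $x$ to $f(x)$.

For any labeling, let $\chi_i$ be the indicator of the vertices with label $i$, and let $\psi$ be the indicator of the colors with label $1$, taken to be zero on light colors. On an edge with tail $u$, head $v$ and color $c$, the indicators of $F_1,F_2,F_3$ are
\[
\chi_0(v)(1-\psi(c)),\qquad(1-\chi_0(v))\psi(c),\qquad1-\chi_0(v)-\sum_{i\ge1}\chi_i(u)\chi_i(v).
\]
Let $\delta_i$ and $\delta'$ be the changes in $\chi_i$ and $\psi$ on passing from $g$ to $f$. Expanding the products, and using $u\ne v$, we obtain
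\begin{equation}\label{eq:expand}
\Delta(F_\ell(f))=\Delta(F_\ell(g))+\sum_{x\in X}\Big(\Delta(F_\ell(g_x))-\Delta(F_\ell(g))\Big)-\zeta_\ell,
\end{equation}
where
\[
\zeta_1=\zeta_2=(\delta')^{\mathsf T}\Gamma'\delta_0,\qquad\zeta_3=\sum_{i\ge1}\delta_i^{\mathsf T}\Gamma\delta_i.
\]
We estimate the three terms of \eqref{eq:expand} in turn.

An edge in $F_\ell(g)\setminus F_\ell(f)$ has its head or its color in $X$, or else is counted by $o_f(X)$. So $|F_\ell(g)|\le\beta(f)+W$. Since $F_\ell(g)$ is a test, the first term has absolute value at most $\gamma(k+\beta(f)+W)$.

The second term is a signed sum of the values of $\Delta$ on $2s$ tests. An edge in the symmetric difference of $F_\ell(g_x)$ and $F_\ell(g)$ has head $x$, or has color $x$, or has tail $x$ and a head with a nonzero label in $g$. In the last case its head lies in $X$ or it is counted by $o_f(X)$. The $2s$ tests therefore have total size at most $2ks+o_f(X)\le2W$. Hence the second term has absolute value at most $\gamma(2ks+2W)\le4\gamma W$.

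Finally, $\|\delta_0\|_2^2+\|\delta'\|_2^2\le s$ and $\sum_{i\ge1}\|\delta_i\|_2^2\le2s$. By Claim \ref{cl:matrix}, $|\zeta_\ell|\le2s\gamma k\le2\gamma W$.

Altogether, $|\Delta(F_\ell(f))|\le\gamma(k+\beta(f)+7W)\le338\gamma\beta(f)$.
\end{proof}

We can now show that $y_t$ is feasible. Since $0\le y_t\le2$, the hypotheses of Lemma \ref{lem:reduce} on small sets and light colors hold for $z=y_t$ and $\theta=(1-\eps)k$. So it is enough to consider a reduced cut. Let $f$ be its labeling, and let $A,d,\Phi$ be as in Lemma \ref{lem:three}.

If $\beta(f)\le32kD$, then $f\in\cB$, and $A$ is a test. As $|A|\ge kd\ge k$,
\[
y_t(A)\ge|A|-\gamma(k+|A|)\ge(1-2\gamma)|A|\ge(1-\eps)kd.
\]
If $\beta(f)>32kD$, then Lemma \ref{lem:three} gives $\beta(f)\le3\Phi+\beta(f)/2$, that is, $\beta(f)\le6\Phi$. By \eqref{eq:three} and Claim \ref{cl:all},
\[
y_t(A)\ge\Phi-\sum_{\ell=1}^3|\Delta(F_\ell(f))|\ge(1-6084\gamma)\Phi\ge(1-\eps)kd.
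\]
Thus $y_t$ is feasible, and the theorem follows.
\end{proof}

\section{Derivation of Theorems \ref{thm:main} and \ref{thm:matroid}}\label{sec:derivation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A properly edge-colored graph is $1$-bounded, and $\kappa(G)\le|E(G)|/(n-1)\le n/2$. Apply Theorem \ref{thm:mu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BH}]
A partition $P$ has at least $k(|P|-1)$ crossing edges, and at most $k|S|$ of them have colors in $S$. So $\kappa(G)\ge k$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
Let $E^*$ be the ground set, and write $k^*$ for the integer $k$ in the statement. Put $h=2r\log(k^*r+1)$ and $K=8\cdot10^4\sqrt h$. We verify the hypothesis of Lemma \ref{lem:iterate} with $\alpha=3/4$.

Let $E\subseteq E^*$ be a $k$-union with $Kk^{3/4}\le k/100$. Then $h\ge\max\{3,\log k\}$, and the parameters in \eqref{eq:param} satisfy $\eps k=Kk^{3/4}$. Restrict both matroids to $E$. A flat is the closure of at most $r$ elements, so there are at most $(kr+1)^{2r}\le e^h$ cuts. Let $\cT$ consist of the sets $A$ of all cuts $(A,d)$.

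If $E'\subseteq E$ is a $k'$-union with $k'\ge k/2$, then $|A\cap E'|\ge k'd$ for every cut. By \eqref{eq:chernoff}, the sample in (S) fails with probability at most
\[
e^h\exp\big(-\eps^2k'/(2b)\big)\le e^{-7h}\le\eps/2.
\]
So we may run the process. By Lemma \ref{lem:process}(b), with positive probability every cut satisfies
\[
y_t(A)\ge(1-2\gamma)|A|\ge(1-\eps)kd.
\]
Lemma \ref{lem:process}(a) now gives the hypothesis of Lemma \ref{lem:iterate}.
\end{proof}

\begin{remark}
The integer $\lfloor\kappa(G)\rfloor$ can be computed in polynomial time, by intersecting the $k$-fold unions of the two matroids. So in properly edge-colored graphs, $\nu(G)$ can be approximated in polynomial time with additive error $O(n^{3/4}\log n)$.
\end{remark}

\begin{remark}
The graph $K_{p,q}$ has $k=\lfloor pq/(p+q-1)\rfloor$ edge-disjoint spanning trees; see the computation in \cite[Section 4]{LMW}. Suppose that it is properly colored with no color used more than $k$ times, and put $n=p+q$. By Corollary \ref{cor:BH}, all but $O(n^{7/4}\log n)$ of its edges can be partitioned into rainbow spanning trees. The same conclusion holds for every $2k$-regular $2k$-edge-connected graph on $n$ vertices under the same assumption on the coloring.
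\end{remark}

\begin{remark}
For proper colorings, Theorem \ref{thm:mu} gives $\nu=(1-o(1))\kappa$ when $\kappa\gg n^{2/3}\log^{4/3}n$, and it gives nothing below this range. For arbitrary colorings of multigraphs, Theorem \ref{thm:matroid} gives the same conclusion when $\kappa\gg n^2\log^2n$. We have not been able to prove $\nu\ge\kappa-o(n)$ for arbitrary colorings of simple graphs. Nor do we know whether $\nu\ge c\kappa-1$ holds for all edge-colored multigraphs with an absolute constant $c>0$.
\end{remark}

\end{document}
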